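\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\newcommand{\R}{\mathcal R}

\title{Larger diameter for $(\Delta+2)$-colouring reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ have $n$ vertices, maximum degree $\Delta$, matching number $\mu$ and vertex cover number $\tau$, and let $\R_k(G)$ be the reconfiguration graph of its proper $k$-colourings. Cames van Batenburg recently found bipartite graphs with $\diam\R_{\Delta+2}(G)\ge n+\frac32\mu-2$. They refute the conjectured bound $n+\mu$, but not the weaker conjectured bound $\frac32n$. We refute the latter: whenever $\Delta+2\le k\le2\Delta-2$, some $\Delta$-regular graph has $\diam\R_k(G)>\frac32n$. This range of $k$ is best possible. We also determine the optimal replacement for the coefficient $\frac32$ in two settings. For correspondence colourings we raise it to $2$, by constructing covers with diameter $n+(2-o(1))\tau$. For bipartite graphs it cannot be raised, as all of them satisfy $\diam\R_{\Delta+2}(G)\le n+\frac32\mu$. For ordinary colourings of general graphs, the optimal coefficient remains open.
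\end{abstract}

\section{Introduction}

A reconfiguration problem asks how many small changes are needed to turn one solution of a combinatorial problem into another, if every intermediate object must be a solution too; see the surveys~\cite{Heuvel,Nishimura}. For colourings, a change is the recolouring of one vertex. The \emph{reconfiguration graph} $\R_k(G)$ has a vertex for each proper $k$-colouring of $G$, and an edge for each such change.

We write $n$, $\Delta$, $\mu$ and $\tau$ for the order, maximum degree, matching number and vertex cover number of $G$. The graph $\R_k(G)$ is connected once $k\ge\Delta+2$~\cite{Jerrum}. In that range Cereceda~\cite{Cereceda} bounded its diameter by $O(n\Delta)$. Cambie, Cames van Batenburg and Cranston~\cite{CCC} then proved a linear bound and proposed the following sharp form, which is restated as open in~\cite{CvB}.

\begin{conjecture}[\cite{CCC}]\label{conj}
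If $k\ge\Delta(G)+2$, then $\diam\R_k(G)\le\frac32n(G)$.
\end{conjecture}

They also conjectured the stronger bound $n+\mu$, even for list colourings, and the bound $n+\tau$ for correspondence colourings~\cite{DP}. A \emph{correspondence cover} gives each vertex $v$ a list $L(v)$, and each edge $uv$ a matching of \emph{conflicts} between $L(u)$ and $L(v)$. A colouring of the cover picks a colour from each list without picking both ends of a conflict, and the reconfiguration graph is defined as before. The cover is \emph{$k$-fold} if all lists have size $k$. Ordinary colouring is the case in which each colour conflicts with itself.

The main theorem of~\cite{CvB}, item (iii) below, refutes both of these further conjectures. We list it together with the known upper bounds.

\begin{prop}\label{prop:known}
\begin{enumerate}[(i)]
\item \cite{CCC} If $k\ge\Delta+2$, then $\diam\R_k(G)\le\min(2n-1,\,n+2\mu)$, and the reconfiguration graph of any $k$-fold cover of $G$ has diameter at most $n+2\tau$.
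\item \cite{DM,CvB} Conjecture~\ref{conj} holds for subcubic, complete multipartite and bipartite graphs.
\item \cite[Theorem~3]{CvB} For each $t\ge2$, some bipartite graph with $n=t^2$ and $\tau=\mu=t$ has $\diam\R_{\Delta+2}(G)\ge n+\frac32t-2$.
\item \cite[Theorem~5]{CvB} If $G$ is bipartite and one part has only vertices of degree at most $2$, then $\diam\R_{\Delta+2}(G)\le n+\frac32\mu$.
\end{enumerate}
\end{prop}

\subsection*{Counterexamples}
The graphs in (iii) have diameter $n+O(\sqrt n)$, far below the bound of Conjecture~\ref{conj}. We show that this conjecture fails as well, already for $4$-regular graphs and six colours.

\begin{theorem}\label{thm:main}
Let $\Delta+2\le k\le2\Delta-2$. There is a connected $\Delta$-regular graph $G$ with a perfect matching such that
$$\diam\R_k(G)\ge\Bigl(\frac32+\frac1{(3k-1)\,k!}\Bigr)n(G).$$
\end{theorem}

Disjoint copies give arbitrarily large graphs with the same ratio. Next we strengthen the counterexample to the correspondence conjecture, raising the coefficient in (iii) from $\frac32$ to $2$. By (i), this coefficient is optimal.

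\begin{theorem}\label{thm:cover}
For every prime $m$ there is a graph with $\tau=\mu=m^6$ and a $(\Delta+2)$-fold correspondence cover whose reconfiguration graph has diameter at least
$$n+2\tau-10\,\tau^{5/6}.$$
\end{theorem}

\subsection*{Additional results}
For ordinary colourings, no bipartite graph can improve on (iii) by more than an additive constant. The next theorem removes the degree hypothesis from (iv).

\begin{theorem}\label{thm:bip}
If $G$ is bipartite and $k\ge\Delta(G)+2$, then $\diam\R_k(G)\le n(G)+\frac32\mu(G)$.
\end{theorem}

We do not know whether this holds for all graphs. In particular, Theorem~\ref{thm:main} does not raise the coefficient of $\mu$ in (iii). Its range of $k$, on the other hand, is complete.

\begin{prop}\label{prop:range}
If $k\ge\max(\Delta+2,\,2\Delta-1)$, then $\diam\R_k(G)\le n+\mu\le\frac32n$.
\end{prop}

The closest recent work is the preprint~\cite{ST}. It identifies $\max(\Delta+2,2\Delta-1)$ as the \emph{stability threshold}, from which on the diameter always equals $n+\mu$. We therefore claim no novelty for Proposition~\ref{prop:range}, or for the failure of the bound $n+\mu$ below the threshold. Only an excerpt of~\cite{ST} was available to us, so we could not compare its examples with those of Theorem~\ref{thm:main}. None of our proofs relies on it.

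\subsection*{Organization}
Sections~\ref{sec:main} and~\ref{sec:regular} prove Theorem~\ref{thm:main}, and Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}. Sections~\ref{sec:bip} and~\ref{sec:range} prove list versions of Theorem~\ref{thm:bip} and Proposition~\ref{prop:range}. Open problems follow in Section~\ref{sec:open}.

\section{Nonregular counterexamples}\label{sec:main}

Given colourings $\alpha$ and $\beta$, the \emph{type} of a vertex $v$ is $(\alpha(v),\beta(v))$. A \emph{swap edge} joins vertices of types $(c,d)$ and $(d,c)$. Following~\cite{CvB}, a vertex is \emph{repeated} in a recolouring sequence from $\alpha$ to $\beta$ if it is recoloured more than once. As observed in~\cite{CCC}, every swap edge has a repeated endpoint, because the endpoint that moves first finds its target colour occupied.

Our graph has a perfect matching of swap edges, so a sequence of length $\frac32n$ has no step to spare. Such a sequence singles out an ordering of the colours, and for each ordering we include a gadget that defeats it.

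\begin{theorem}\label{thm:base}
For every $k\ge6$ there is a connected graph $F_k$ with $n=(3k-1)\,k!$ vertices, maximum degree $\lceil k/2\rceil+1$ and a perfect matching, such that two of its proper $k$-colourings are at distance at least $\frac32n+1$.
\end{theorem}

\begin{proof}
For each ordering $(c_1,\dots,c_k)$ of the $k$ colours, take a separate \emph{gadget} on the vertices $x,x'$ and $w_i,w_i',z_i$ for $1\le i\le k-1$, coloured as follows.
$$\begin{array}{c|ccccc}
 &x&x'&w_i&w_i'&z_i\\\hline
\alpha&c_1&c_k&c_{i+1}&c_i&c_{i+1}\\
\beta&c_k&c_1&c_i&c_{i+1}&c_i
\end{array}$$
The gadget contains
\begin{itemize}
\item the swap edges $xx'$, $w_iw_i'$ and $w_i'z_i$;
\item the path $w_1w_2\cdots w_{k-1}$;
\item the edge $xw_i$ whenever $i$ is odd or $i=k-1$.
\end{itemize}
For distinct colours $c,d$, the gadgets together contain exactly $(k-1)!$ vertices $z_i$ of type $(c,d)$, and equally many of type $(d,c)$. Join all of these into one cycle $Z_{\{c,d\}}$ on which the two types alternate. Its edges are swap edges. Doing this for every pair $\{c,d\}$ completes $F_k$.

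Both $\alpha$ and $\beta$ are proper, and they differ at every vertex. Each $x$ has degree $\lceil k/2\rceil+1\ge4$, and all other degrees are at most $4$. The graph is connected, since every gadget meets one of the cycles and any two of the cycles meet a common gadget. Let $M$ consist of all edges $xx'$ and $w_iw_i'$, together with a perfect matching of each cycle $Z_{\{c,d\}}$. Then $M$ is a perfect matching of swap edges.

Suppose that some sequence from $\alpha$ to $\beta$ has length at most $\frac32n$. Each edge of $M$ accounts for at least three steps, hence for exactly three. So one of its endpoints is recoloured once and the other twice.

\begin{claim}
In some gadget, none of $w_1,\dots,w_{k-1}$ is repeated.
\end{claim}

\begin{proof}
Exactly half of the vertices of $Z_{\{c,d\}}$ are not repeated, and no two of these are consecutive on the cycle. Hence they are precisely its vertices of one type. Write $c\to d$ if this type is $(d,c)$. This defines a tournament on the colours. Every tournament has a Hamiltonian path~\cite{Redei}; let $c_1\to c_2\to\dots\to c_k$ be one.

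In the gadget of this ordering, no $z_i$ is repeated. Since $w_i'z_i$ is a swap edge, $w_i'$ is repeated. Since $w_iw_i'\in M$, it follows that $w_i$ is not.
\end{proof}

Fix this gadget, and let $t_i$ be the time at which $w_i$ changes from $c_{i+1}$ to $c_i$. The vertex $w_{i+1}$ cannot take colour $c_{i+1}$ while $w_i$ has it, so
$$t_1<t_2<\dots<t_{k-1}.$$
The vertex $x$ must leave $c_1$ before time $t_1$, and it cannot take $c_k$ until after time $t_{k-1}$. As $x$ is recoloured at most twice, it keeps one colour $c$ from before $t_1$ until after $t_{k-1}$.

During this period each neighbour $w_i$ of $x$ has both of the colours $c_i$ and $c_{i+1}$ at some moment. So $c\notin\{c_i,c_{i+1}\}$ whenever $i$ is odd or $i=k-1$. These pairs cover all $k$ colours, a contradiction.
\end{proof}

\section{Regular counterexamples}\label{sec:regular}

A standard doubling construction makes $F_k$ regular without lowering the ratio of distance to order.

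\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $k\ge6$ and $\lceil k/2\rceil+1\le\Delta$. Start with $F_k$ and its colourings $\alpha,\beta$, and repeat the following until the graph is $\Delta$-regular. Take two copies of the current graph. On the second copy, add $1$ modulo $k$ to every colour of both colourings. Then join each vertex of degree less than $\Delta$ to its counterpart in the other copy.

Each round raises the minimum degree by one and keeps the maximum degree at most $\Delta$. The graph stays connected, it retains a perfect matching, and both colourings stay proper. A recolouring sequence of the new graph restricts to one on each copy. Thus the order doubles and the distance at least doubles. The theorem now follows from Theorem~\ref{thm:base}.
\end{proof}

\section{Optimal counterexamples for correspondence colouring}\label{sec:cover}

In the graphs of Proposition~\ref{prop:known}(iii), repeating one vertex outside the vertex cover frees an intermediate colour for two vertices inside it. This is the source of the factor $\frac32$. Below, the vertex cover is a clique, so a freed colour can serve only one of its vertices. We also arrange that each repeated vertex frees only about one colour.

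\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $q=m^3$, $t=q^2$ and $j=m-1$. Let $X$ be the set of $t$ points of the affine plane over $\mathbb F_q$. The plane has $q(q+1)$ lines, with $q+1$ lines through each point and one line through each pair of points. Create two \emph{blocks} for every line, and write $\ell(B)$ for the line of a block $B$. Each block has its own vertices $y_{B,1},\dots,y_{B,j}$ and its own colours $c_{B,0},\dots,c_{B,j}$.

Let $Y$ be the set of all vertices $y_{B,i}$. In the graph $G$, the set $X$ is a clique, $Y$ is independent, and $X$ is complete to $Y$. Since $|Y|=2jq(q+1)\ge t$, we have $\tau=\mu=t$. Moreover, $\Delta=q^2-1+2jq(q+1)$.

Every list contains the colours $1$ and $2$. The list of $x\in X$ also contains all colours of the blocks $B$ with $x\notin\ell(B)$. The number of these further colours is
$$2(j+1)(q^2-1)=\Delta+(q+1)(q-1-2j)\ge\Delta.$$
Discard some of them so that $|L(x)|=\Delta+2$. Fill the lists on $Y$ up to size $\Delta+2$ with colours that have no conflicts. The conflicts are the following, as far as the colours involved are present.
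\begin{itemize}
\item On an edge $xx'$ inside $X$, colour $1$ at either end conflicts with colour $2$ at the other end, and each block colour conflicts with itself.
\item On $xy_{B,i}$ with $x\in\ell(B)$, colour $1$ at either end conflicts with colour $2$ at the other end.
\item On $xy_{B,i}$ with $x\notin\ell(B)$, colours $1$ and $2$ at $y_{B,i}$ conflict with $c_{B,i-1}$ and $c_{B,i}$ at $x$, respectively.
\end{itemize}
The constant maps $\alpha\equiv1$ and $\beta\equiv2$ are colourings of this cover. Consider any recolouring sequence between them. Let $\first(v)$ and $\last(v)$ be the times of the first and last recolouring of $v$. For an edge $uv$ of one of the first two kinds, $v$ cannot take colour $2$ while $u$ has colour $1$. Hence
\begin{equation}\label{eq:time}
\first(u)<\last(v).
\end{equation}

Put $e=m^5$. Let $E$ consist of the $e$ vertices of $X$ with the largest values of $\first$, and $F$ of the $e$ vertices of $X$ with the smallest values of $\last$. Let $X'=X\setminus(E\cup F)$, and fix $x^*\in E$. By~\eqref{eq:time}, every $x\in X'$ satisfies $\first(x)<\first(x^*)<\last(x)$, so it is repeated.

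Let $X_2$ be the set of vertices in $X'$ that are recoloured exactly twice. Each of them has one \emph{intermediate colour}, which is a block colour. They all hold these colours at time $\first(x^*)$, so their intermediate colours are distinct. Call a block \emph{good} if its line meets both $E$ and $F$, and \emph{bad} otherwise.

\begin{claim}\label{cl:bad}
The bad blocks have at most $5m^5$ colours in total.
\end{claim}

\begin{proof}
We use the usual second moment argument. Let $N$ be the number of points of $E$ on a uniformly random line. Then $\mathbb EN=e/q$ and
$$\mathbb E[N(N-1)]=\frac{e(e-1)}{q(q+1)}\le(\mathbb EN)^2,$$
so $N$ has variance at most $e/q$. Chebyshev's inequality gives $\mathbb P(N=0)\le q/e$. Thus at most $q^2(q+1)/e$ lines miss $E$, and the same holds for $F$. The bad blocks therefore have at most $4(j+1)q^2(q+1)/e=4m^2(m^3+1)\le5m^5$ colours.
\end{proof}

\begin{claim}\label{cl:good}
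If a good block $B$ has $r_B$ repeated vertices, then at most $(1+\frac1j)r_B$ of its colours are intermediate colours of vertices in $X_2$.
\end{claim}

\begin{proof}
Regard the colours of $B$ as the vertices of a path, with $y_{B,i}$ as the edge $c_{B,i-1}c_{B,i}$. Suppose that $x\in X_2$ has intermediate colour $c$ on this path, so that $x\notin\ell(B)$. Let $y$ be an edge of the path incident with $c$, and suppose that $y$ is recoloured only once, at time $\theta$. Choose $u\in\ell(B)\cap E$ and $v\in\ell(B)\cap F$. By~\eqref{eq:time},
$$\first(x)<\first(u)<\theta<\last(v)<\last(x).$$
So $x$ has colour $c$ while $y$ changes from $1$ to $2$. One of these two colours conflicts with $c$, which is impossible. Hence every edge of the path incident with $c$ is repeated.

If $r_B=j$, the claim holds because $B$ has $j+1$ colours. Otherwise fix an edge of the path that is not repeated. Map each intermediate colour $c$ to its incident edge in the direction of the fixed edge. This is an injection into the $r_B$ repeated edges.
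\end{proof}

Let $r$ be the number of repeated vertices in $Y$. Claims~\ref{cl:bad} and~\ref{cl:good} give $|X_2|\le5m^5+(1+\frac1j)r$. Since $|X_2|\le t$, it follows that
$$r\ge|X_2|-5m^5-\frac{t}{j+1}=|X_2|-6m^5.$$
Every vertex of $X'\setminus X_2$ is recoloured at least three times. So the sequence has length at least
$$n+2|X'|-|X_2|+r\ \ge\ n+2(t-2e)-6m^5\ =\ n+2t-10t^{5/6}.\qedhere$$
\end{proof}

\section{A sharp upper bound for all bipartite graphs}\label{sec:bip}

For a list assignment $L$, let $\R_L(G)$ be the reconfiguration graph of the proper $L$-colourings of $G$. In this section and the next, $|L(v)|\ge\deg(v)+2$ for every $v$.

We use the two-sided induction of~\cite{CCC,DM,CvB}. Recolouring steps are applied to either of two colourings, which keep the names $\alpha$ and $\beta$. A vertex is \emph{settled} when they agree on it. To \emph{move} $v$ in a colouring is to give it any other colour not used on its neighbours; the list size makes this possible.

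Suppose that $r$ steps settle every vertex of a set $S$. Delete $S$, and remove the colour of each deleted vertex from the lists of its neighbours. The resulting lists $L'$ satisfy the same size condition, and the original colourings satisfy
\begin{equation}\label{eq:ind}
\dist(\alpha,\beta)\le r+\diam\R_{L'}(G-S).
\end{equation}

Bipartite graphs have $\tau=\mu$ by K\"onig's theorem, so the following implies Theorem~\ref{thm:bip}. The count in~\eqref{eq:count} and the six steps of Claim~\ref{cl:small} extend arguments from the proof of Proposition~\ref{prop:known}(iv) in~\cite{CvB}.

\begin{theorem}
Let $G$ be bipartite with a vertex cover $X$, and let $|L(v)|\ge\deg(v)+2$ for all $v$. Then $\diam\R_L(G)\le n(G)+\frac32|X|$.
\end{theorem}

\begin{proof}
Take a counterexample with the fewest vertices, and colourings $\alpha,\beta$ whose distance exceeds the bound. Put $Y=V(G)\setminus X$. By~\eqref{eq:ind},
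\begin{equation}\label{eq:star}
\text{no nonempty set $S$ can be settled in at most $|S|+\tfrac32|S\cap X|$ steps.}
\end{equation}
In particular, no vertex is settled at the start. A neighbour $w$ of $v$ is an \emph{out-neighbour} if $\alpha(w)=\beta(v)$, and an \emph{in-neighbour} if $\beta(w)=\alpha(v)$. Every vertex has at least one of each, since otherwise one step would settle it. Let $f(v)\ge2$ be the number of out-neighbours of $v$ plus its number of in-neighbours.

Each vertex $w$ has two \emph{slots}, $(w,\alpha)$ and $(w,\beta)$, with colours $\alpha(w)$ and $\beta(w)$. Let $x\in X$ and $c\in L(x)\setminus\{\alpha(x),\beta(x)\}$. Some slot on $N(x)$ has colour $c$, since otherwise two steps would settle $x$. If there is only one such slot $(w,\gamma)$, we say that it \emph{blocks} $x$. After moving $w$ in $\gamma$, we can then settle $x$ with colour $c$ in two steps.

Let $s(x)$ be the number of slots that block $x$. Exactly $f(x)$ of the $2\deg(x)$ slots on $N(x)$ have colour $\alpha(x)$ or $\beta(x)$. Hence
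$$2\deg(x)-f(x)\ \ge\ s(x)+2\bigl(|L(x)|-2-s(x)\bigr)\ \ge\ 2\deg(x)-s(x),$$
and so $s(x)\ge f(x)$. Below we often use that two vertices with a common neighbour are nonadjacent.

\begin{claim}\label{cl:slots}
No slot blocks two vertices, and every blocking slot belongs to a vertex of $Y$.
\end{claim}

\begin{proof}
If $(w,\gamma)$ blocks both $x$ and $x'$, move $w$ in $\gamma$ and then settle $x$ and $x'$. These five steps contradict~\eqref{eq:star}.

Now suppose that a slot of $w\in X$, of colour $c$, blocks $x$. Since $s(w)\ge2$, a slot of some vertex $w'$ blocks $w$, and its colour $c'$ differs from $c$. Move $w'$ and settle $w$ with $c'$, in three steps. As $w'\notin N(x)$, colour $c$ is now absent from $N(x)$ in both colourings. So two more steps suffice to settle $x$, again contradicting~\eqref{eq:star}.
\end{proof}

All neighbours of a vertex in $Y$ lie in $X$. Together with Claim~\ref{cl:slots}, this gives
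\begin{equation}\label{eq:count}
2|Y|\le\sum_{y\in Y}f(y)\le\sum_{x\in X}f(x)\le\sum_{x\in X}s(x)\le2|Y|.
\end{equation}
Thus equality holds throughout. Each $y\in Y$ has exactly one out-neighbour $u(y)$ and exactly one in-neighbour $v(y)$. Each slot $(y,\gamma)$ blocks exactly one vertex $x_\gamma(y)$. By the definition of blocking, $x_\alpha(y)\ne v(y)$ and $x_\beta(y)\ne u(y)$. In particular $\deg(y)\ge2$. Call $y$ \emph{small} if $\deg(y)\le3$.

\begin{claim}\label{cl:small}
If $y$ is small, then $x_\alpha(y)=x_\beta(y)$.
\end{claim}

\begin{proof}
Suppose that $x_1=x_\alpha(y)$ and $x_2=x_\beta(y)$ are distinct, and let $y$ have type $(p,q)$. Colour $p$ does not occur in $\beta(N(x_1))$, so recolour $x_1$ with $p$ in $\beta$. Likewise recolour $x_2$ with $q$ in $\alpha$.

Now $x_1$ and $v(y)$ have colour $p$ in $\beta$, while $x_2$ and $u(y)$ have colour $q$ in $\alpha$. So the two colourings together use at most $2+2(\deg(y)-2)<|L(y)|$ colours on $N[y]$. Settle $y$ with an unused colour. Finally recolour $x_1$ with $p$ in $\alpha$, and $x_2$ with $q$ in $\beta$. Six steps have settled $\{x_1,y,x_2\}$, contradicting~\eqref{eq:star}.
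\end{proof}

\begin{claim}\label{cl:few}
There are at most $|X|$ small vertices.
\end{claim}

\begin{proof}
Otherwise two small vertices $y,y'$ have the same out-neighbour $u$. Put $q=\alpha(u)$, and let their types be $(p,q)$ and $(p',q)$. By Claim~\ref{cl:small}, both slots of $y$ block one vertex $x$, and both slots of $y'$ block one vertex $x'$. Only one slot on $N(x)$ has colour $q$, so $x\ne x'$. The distinct vertices $u,x,x'$ lie in the same part of $G$.

Move $u$ in $\alpha$. Then $y$ and $y'$ have no out-neighbours, so we can recolour both with $q$ in $\alpha$. Now $p$ is absent from $N(x)$ and $p'$ is absent from $N(x')$, in both colourings. Settle $x$ and $x'$ with these colours. Seven steps have settled $\{y,y',x,x'\}$, contradicting~\eqref{eq:star}.
\end{proof}

Put $\Lambda=\sum_{x\in X}|L(x)|>0$. By Claim~\ref{cl:few},
$$\Lambda\ \ge\ 2|X|+\sum_{y\in Y}\deg(y)\ \ge\ 4|Y|.$$
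We finish by averaging over colours. For a colour $c$ and a part $P$ of $G$, let
$$S(c,P)=\{x\in X\cap P: c\in L(x)\}.$$
This set can be settled as follows. In each colouring, first move every vertex outside $P$ that has colour $c$. Then give colour $c$ to every vertex of $S(c,P)$ that does not have it yet.

The number of steps is $2|S(c,P)|$, plus the number of slots of colour $c$ outside $P$, minus the number of slots of colour $c$ in $X\cap P$. Summing over all colours and both parts gives
$$2\Lambda+2n-2|X|\ =\ 2\Lambda+2|Y|\ \le\ \tfrac52\Lambda\ =\ \tfrac52\sum_{c,P}|S(c,P)|.$$
Hence some nonempty $S(c,P)\subseteq X$ can be settled in at most $\frac52|S(c,P)|$ steps. This contradicts~\eqref{eq:star}.
\end{proof}

\section{The range of $k$ is optimal}\label{sec:range}

For completeness we prove Proposition~\ref{prop:range}. The argument is De Meyer's proof for subcubic graphs~\cite{DM}, with its colour count carried out for arbitrary degrees.

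\begin{proof}[Proof of Proposition~\ref{prop:range}]
We show by induction on $n$ that $\diam\R_L(G)\le n+\mu$ whenever
$$|L(v)|\ge\max(\deg(v)+2,\ 2\deg(v)-1)\quad\text{for all }v.$$
This condition is inherited in~\eqref{eq:ind}, so we may assume that no vertex is settled. For each colour $c$, the set $\alpha^{-1}(c)\cup\beta^{-1}(c)$ induces a bipartite graph $G_c$. Choose $c$ and a component $B$ of $G_c$ so that $B$ has as many vertices as possible. Let $S$ be a minimum vertex cover of $B$. If $n(B)\ge3$, replace each leaf of $B$ in $S$ by its neighbour, so that $S$ contains no leaf.

We settle the vertices $v\in S$ in turn, in at most two steps each. No step will assign colour $c$, and only vertices of $S$ will lose it. By symmetry assume that $\alpha(v)=c$, and let $b$ be the current value of $\beta(v)$.

Suppose first that at most one neighbour of $v$ has colour $b$ in $\alpha$. Move that neighbour in $\alpha$, if it exists; it cannot receive $c$, as it is adjacent to $v$. Then recolour $v$ with $b$ in $\alpha$. If $n(B)=2$, this case applies by the choice of $B$.

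Otherwise $v$ has two neighbours with colour $b$ in $\alpha$. It also has two neighbours in $B$, each of which is settled or still has colour $c$ in $\beta$. Each vertex in either pair carries at most one colour other than $b$ and $c$. A vertex in both pairs has type $(b,c)$ and carries none. So at most $2\deg(v)-4<|L(v)|-2$ colours other than $b$ and $c$ occur on $N(v)$. Settle $v$ with a colour that does not occur.

Now no neighbour of a vertex in $V(B)\setminus S$ has colour $c$ in either colouring, so each such vertex can be settled with $c$ in one step. Altogether we use at most $n(B)+|S|$ steps. By K\"onig's theorem, $|S|=\mu(B)\le\mu(G)-\mu(G-V(B))$, and~\eqref{eq:ind} completes the induction.
\end{proof}

\section{Open problems}\label{sec:open}

Conjecture~\ref{conj} is now decided for every pair $(\Delta,k)$, but the extremal constants for ordinary colourings are still unknown.

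\begin{itemize}
\item Does $\diam\R_{\Delta+2}(G)\le n+\frac32\mu$ hold for every graph? This would settle the first problem in~\cite{CvB}. By Theorem~\ref{thm:bip}, a counterexample must contain an odd cycle. By Theorem~\ref{thm:cover}, a proof cannot extend to correspondence colourings, even with $\tau$ in place of $\mu$.
\item What is the supremum of $\diam\R_{\Delta+2}(G)/n(G)$? By Theorem~\ref{thm:main} and Proposition~\ref{prop:known}(i), it lies between $\frac32+\frac1{12240}$ and $2$. A positive answer to the previous question would bound it by $\frac74$.
\item The excess over $\frac32$ in Theorem~\ref{thm:main} decays quickly with $\Delta$. Is the diameter at most $(\frac32+o(1))n$ as $\Delta\to\infty$?
\end{itemize}

\end{document}
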